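\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{\bf Cameron--Liebler sets in the dual polar graphs of large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ denote a dual polar graph over $GF(q)$ with diameter $D$. A set $Y$ of vertices is called Cameron--Liebler whenever its characteristic vector lies in the sum of the eigenspaces for the two largest eigenvalues of $\Gamma$. Filmus and Ihringer conjectured that for large $D$, every such set is built from hyperplanes of the ambient space. We prove this for each $q$ and for all six families of dual polar graphs: if $D$ is large enough in terms of $q$, then $Y$ or its complement is a disjoint union of hyperplane sections. We also show that for all $q$ and all $D\geq 6$, a Cameron--Liebler set with parameter at most $1+q^{D-6}/2$ is a disjoint union of hyperplane sections. Both results hold for the half dual polar graphs as well. Our starting point is Terwilliger's description of the nucleus of $\Gamma$, which we combine with the density Hales--Jewett theorem.

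\medskip
\noindent
{\bf Keywords}. Dual polar graph; Cameron--Liebler set; Boolean degree one function; nucleus; density Hales--Jewett theorem.
\hfil\break
\noindent {\bf 2020 Mathematics Subject Classification}.
Primary: 05E30. Secondary: 51A50, 51E20, 05D10.
\end{abstract}

\section{Introduction}

This paper concerns the Cameron--Liebler sets in a dual polar graph. These sets are analogs of the line classes of Cameron and Liebler \cite{CL}; for background see \cite{DD, DRSS, FI}.
\medskip

\noindent We first recall the setting (precise definitions are in Section 3). Let $\Gamma$ denote a dual polar graph over $GF(q)$, with vertex set $X$ and diameter $D$. The elements of $X$ are the maximal isotropic subspaces of a vector space $\mathbf U$ with a nondegenerate form. For an isotropic point $p$ of $\mathbf U$, the \emph{pencil} $p^\vee$ consists of the vertices that contain $p$. A function on $X$ has \emph{degree one} whenever it is a linear combination of the characteristic functions of the pencils. These functions make up the sum of the eigenspaces for the two largest eigenvalues of $\Gamma$ \cite{DRSS}. We call $Y\subseteq X$ \emph{Cameron--Liebler} whenever its characteristic function has degree one. These sets are the degree one Cameron--Liebler sets of \cite{DD}, and their characteristic functions are the Boolean degree 1 functions of \cite{FI}. The \emph{parameter} of $Y$ is $K=|Y|/|p^\vee|$.
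\medskip

\noindent For a hyperplane $H$ of $\mathbf U$, the vertices contained in $H$ form a Cameron--Liebler set, called a \emph{hyperplane section}. Taking $H=p^\perp$ we get the pencil $p^\vee$. Further examples are obtained by forming disjoint unions and complements. For small $D$ there are other examples; see \cite{DDR}. Filmus and Ihringer \cite[Section~5]{FI} conjectured that for large $D$ there are no others.
\medskip

\noindent We review what is known. De Boeck, Rodgers, Storme, and \v Svob \cite{DRSS} and De Boeck and D'haeseleer \cite{DD} classified the examples with $K\leq q^{e-1}+1$, where $e\leq 2$ is the constant attached to the form. As far as we know, every earlier classification for unbounded $D$ assumes a bound on $K$ that does not grow with $D$, while a priori $K$ can be as large as $q^{D+e-1}+1$. The corresponding conjecture for the Grassmann graphs was proved in large dimension by Ihringer \cite{Ih}.
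\medskip

\noindent We obtain the following results. They hold for every dual polar graph and every half dual polar graph (for $q$ even we represent $C_D(q)$ as $B_D(q)$).
\begin{enumerate}
\item[\rm (i)] If $D$ is large enough in terms of $q$, then a set $Y$ is Cameron--Liebler if and only if $Y$ or its complement is a disjoint union of hyperplane sections.
\item[\rm (ii)] For all $q$ and all $D\geq 6$, every Cameron--Liebler set with $K\leq 1+q^{D-6}/2$ is a disjoint union of hyperplane sections.
\end{enumerate}
Statement (i) proves the conjecture for the dual polar graphs over any fixed field. The bound on $D$ in (i) is very large, and we do not show that it can be taken independent of $q$.
\medskip

\noindent Next we describe the method. Terwilliger \cite{nuc} attached to each vertex $x$ of a $Q$-polynomial distance-regular graph a space $\mathcal N(x)$ called the nucleus. He showed that for a nonbipartite dual polar graph, $\mathcal N(x)$ consists of the functions that are constant on each class
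\begin{align*}
\lbrace y\in X \mid x\cap y=\eta\rbrace \qquad\qquad (\eta\subseteq x).
\end{align*}
Moreover, $\mathcal N(x)$ contains every degree one function that vanishes on the last subconstituent $\Gamma_D(x)$. So the way in which a degree one function varies on a class is dictated by its values on $\Gamma_D(x)$. We compute this dependence for a suitable weighted sum, and find that it involves a magnification by $q^{\dim\eta}$. For a function with values $0,1$ this forces a great deal of cancellation on $\Gamma_D(x)$. Using the density Hales--Jewett theorem, we show that such cancellation is possible only if $|Y|/|X|$ is close to $0$ or $1$. Statement (ii), which we prove by induction on $D$, then gives (i). The idea of applying Ramsey theory to degree one functions is due to Ihringer \cite{Ih}. He applied the Ramsey theorem for vector spaces to the weights of the points. Our argument is different and does not use his theorem.
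\medskip

\noindent Here is the plan of the paper. Section 2 fixes notation. In Section 3 we recall the dual polar graphs and their Cameron--Liebler sets. In Section 4 we single out three families, said to be split. Section 5 is about the nucleus and the last subconstituent. In Section 6 we bound the density of a Cameron--Liebler set. Sections 7, 8 deal with small parameters. In Section 9 we pass to the remaining families and complete the classification. Section 10 lists some open problems.
\medskip

\noindent Our main results are Propositions \ref{prop:transfer}, \ref{prop:density} and Theorems \ref{thm:small}, \ref{thm:main}.

\section{Preliminaries}

Throughout the paper $q$ denotes a prime power. For an integer $n\geq 0$ write $[n]=(q^n-1)/(q-1)$. The number of $i$-dimensional subspaces of $GF(q)^j$ is denoted by $\binom{j}{i}_q$. We have
\begin{align}\label{eq:pascal}
\binom{j}{i}_q=\binom{j-1}{i}_q+q^{j-i}\binom{j-1}{i-1}_q \qquad\qquad (1\leq i<j).
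\end{align}
Dimension always means vector space dimension. A \emph{point} is a subspace of dimension 1, and a \emph{line} is a subspace of dimension 2. Two subspaces are \emph{disjoint} whenever their intersection is zero. The symbol $\avg$ denotes the average over a finite set.
\medskip

\noindent Let $\Sigma$ denote a finite nonempty set. Choose $k$ mutually disjoint nonempty subsets $I_1,\ldots,I_k$ of $\lbrace 1,\ldots,n\rbrace$, and prescribe an element of $\Sigma$ at each remaining coordinate. The words in $\Sigma^n$ that have the prescribed entries and are constant on each of $I_1,\ldots,I_k$ form a \emph{$k$-dimensional combinatorial subspace}. We will use the multidimensional form of the density Hales--Jewett theorem.

\begin{theorem}\label{thm:DHJ} {\rm (See \cite{FK, polymath}.)} For each finite nonempty set $\Sigma$, integer $k\geq 1$, and real $\delta>0$, there exists an integer $n_0$ with the following property. For $n\geq n_0$, every subset of $\Sigma^n$ with at least $\delta|\Sigma|^n$ elements contains a $k$-dimensional combinatorial subspace.
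\end{theorem}

\section{Dual polar graphs}

In this section we recall the dual polar graphs, following \cite[Section~9.4]{BCN}, and define their Cameron--Liebler sets.
\medskip

\noindent Let $\mathbf U$ denote a vector space over $GF(q)$, with a nondegenerate form of Witt index $D\geq 2$ from the table below. In the last two rows $q$ is a square. (The constant $e$ is larger by one than the constant with the same name in \cite{nuc}.)
\begin{center}
\begin{tabular}{cccc}
name & $\dim \mathbf U$ & form & $e$\\
\hline
$B_D(q)$ & $2D+1$ & quadratic & $1$\\
$C_D(q)$ & $2D$ & symplectic & $1$\\
$D_D(q)$ & $2D$ & quadratic & $0$\\
${}^2D_{D+1}(q)$ & $2D+2$ & quadratic & $2$\\
${}^2A_{2D}(\sqrt q)$ & $2D+1$ & Hermitean & $3/2$\\
${}^2A_{2D-1}(\sqrt q)$ & $2D$ & Hermitean & $1/2$
\end{tabular}
\end{center}
A subspace on which the form is identically zero is called \emph{isotropic}. The vertices of the dual polar graph are the isotropic subspaces of dimension $D$, and vertices $y,z$ are at distance $D-\dim y\cap z$. Define
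\begin{align*}
\nu_r=q^{r+e-1}+1\qquad\qquad (r\geq 0).
\end{align*}
The number of vertices is $\nu_1\nu_2\cdots\nu_D$. The graph $D_D(q)$ is bipartite. Each of its two halves has $\nu_2\nu_3\cdots \nu_D$ elements, and is the vertex set of a \emph{half dual polar graph}.
\medskip

\noindent For $q$ even, the polar spaces for $B_D(q)$ and $C_D(q)$ are isomorphic \cite{taylor}. In this case we always work with $B_D(q)$. Thus the name $C_D(q)$ will be used only for $q$ odd.

\begin{definition} By a \emph{geometry of rank $D$} we mean the vertex set $X$ of one of the above dual polar graphs, or one half $X$ of $D_D(q)$. For an isotropic subspace $S$ define
\begin{align*}
S^\vee=\lbrace y\in X\mid S\subseteq y\rbrace.
\end{align*}
For an isotropic point $p$ we call $p^\vee$ a \emph{pencil}, and write $\chi_p$ for its characteristic function.
\end{definition}

\noindent By the above counts, $|X|=\nu_D|p^\vee|$ for each isotropic point $p$.

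\begin{definition} A function $f:X\to\mathbb C$ has \emph{degree one} whenever $f=\sum_p a_p\chi_p$ for some complex scalars $a_p$. In this case, the \emph{parameter} of $f$ is
\begin{align*}
K=\nu_D\avg_{y\in X}f(y)=\sum_p a_p.
\end{align*}
A subset $Y\subseteq X$ is \emph{Cameron--Liebler} whenever its characteristic function $f$ has degree one. The parameter of $Y$ is that of $f$, and the \emph{density} of $Y$ is $|Y|/|X|=K/\nu_D$.
\end{definition}

\noindent Since $\sum_p\chi_p=[D]$, the constant functions have degree one. So the complement of a Cameron--Liebler set is Cameron--Liebler. If $Y'\subseteq Y$ are both Cameron--Liebler, then so is $Y\setminus Y'$.

\begin{definition} For a hyperplane $H$ of $\mathbf U$, we call $\lbrace y\in X\mid y\subseteq H\rbrace$ a \emph{hyperplane section}.
\end{definition}

\begin{lemma}\label{lem:section} Each hyperplane section is Cameron--Liebler.
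\end{lemma}
\begin{proof} Sum $\chi_p$ over the isotropic points $p\subseteq H$. The result takes the value $[D]$ on the hyperplane section and $[D-1]$ elsewhere.
\end{proof}

\noindent The pencil $p^\vee$ is the hyperplane section for $H=p^\perp$. If $\dim\mathbf U=2D$ then $y^\perp=y$ for all $y\in X$, so every nonempty hyperplane section is a pencil.

\section{The split geometries}

Most of our work takes place in three of the families.

\begin{definition}\label{def:split} A geometry $X$ is called \emph{split} whenever it is one of the following:
\begin{enumerate}
\item[\rm (i)] the vertex set of $C_D(q)$, $q$ odd (the \emph{symplectic} case);
\item[\rm (ii)] the vertex set of ${}^2A_{2D-1}(\sqrt q)$ (the \emph{Hermitean} case);
\item[\rm (iii)] one half of $D_D(q)$ (the \emph{orthogonal} case).
\end{enumerate}
\end{definition}

\noindent From now until the end of Section 8, $X$ denotes a split geometry of rank $D$. Let $G$ denote the group of isometries of $\mathbf U$ that preserve $X$. An isometry belongs to $G$ as soon as it sends one element of $X$ into $X$. By Witt's theorem \cite{taylor}, $G$ is transitive on each of the following: the pairs $(x,y)\in X\times X$ with a given value of $\dim x\cap y$; the pairs $(x,p)$ with $x\in X$ and $p$ an isotropic point in $x$; the pairs $(x,p)$ with $x\in X$ and $p$ an isotropic point not in $x$. The group $G$ permutes the pencils. So if $f$ has degree one, then so does $f\circ g$ for $g\in G$.

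\begin{lemma}\label{lem:sphere} Let $f$ have degree one and average $\mu$. Let $x\in X$, and assume that the set $X_i(x)=\lbrace y\in X\mid \dim x\cap y=D-i\rbrace$ is nonempty. Then
\begin{align*}
\avg_{y\in X_i(x)}f(y)=\mu+\beta_i\bigl(f(x)-\mu\bigr),\qquad\quad
\beta_i=\frac{1}{\nu_D-1}\biggl(\nu_D\frac{[D-i]}{[D]}-1\biggr).
\end{align*}
\end{lemma}
\begin{proof} Both sides are linear in $f$, so we may take $f=\chi_p$ and $\mu=1/\nu_D$. By transitivity, the left-hand side is $\alpha+\beta\chi_p(x)$ for some constants $\alpha,\beta$. Each $y\in X_i(x)$ contains $[D-i]$ of the $[D]$ points of $x$, so $\alpha+\beta=[D-i]/[D]$. Averaging over $x$ gives $\alpha+\beta\mu=\mu$. Therefore $\alpha=(1-\beta)\mu$ and $\beta=\beta_i$.
\end{proof}

\noindent Next we bring in coordinates. For $a\in GF(q)$ let $\bar a=a^{\sqrt q}$ in the Hermitean case, and $\bar a=a$ otherwise. For a matrix $M$ write $M^\dagger=\overline M^{\,\rm t}$. We take $\mathbf U$ to consist of the pairs $(u,v)$ of column vectors in $GF(q)^D$. In the orthogonal case the quadratic form is $u^{\rm t}v$. In the other cases the form is, up to a scalar factor,
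\begin{align*}
\bigl\langle (u,v),(u',v')\bigr\rangle=u^\dagger v'-v^\dagger u'.
\end{align*}
Let $\mathcal M_n$ denote the additive group of $n\times n$ matrices $M$ over $GF(q)$ that are alternating (in the orthogonal case) or satisfy $M^\dagger=M$ (in the other cases). For $M\in\mathcal M_D$ define
\begin{align*}
z(M)=\lbrace (u,Mu)\mid u\in GF(q)^D\rbrace.
\end{align*}
The $z(M)$ are the maximal isotropic subspaces that are disjoint from
\begin{align*}
x_\infty=\lbrace (0,v)\mid v\in GF(q)^D\rbrace.
\end{align*}
In other words, they form the last subconstituent of the dual polar graph with respect to $x_\infty$. We have
\begin{align}\label{eq:rank}
\dim z(M)\cap z(M')=D-{\rm rank}(M-M').
\end{align}
An alternating matrix has even rank. So in the orthogonal case the $z(M)$ lie in one half, and we may assume that this half is $X$.
\medskip

\noindent Write $n=D-2$. Let $\sigma=-1$ in the orthogonal case and $\sigma=1$ otherwise. The elements of $\mathcal M_D$ are the matrices
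\begin{align*}
M(A,B,C)=\begin{pmatrix}A&B\\ \sigma B^\dagger&C\end{pmatrix},
\end{align*}
where $A\in\mathcal M_2$, $C\in\mathcal M_n$, and $B$ is any $2\times n$ matrix over $GF(q)$. We abbreviate $z(A,B,C)=z(M(A,B,C))$. Fix a nontrivial additive character $\psi$ of $GF(q)$. In each of the three cases, the entry $A_{12}$ of $A\in\mathcal M_2$ takes every value in $GF(q)$. Therefore
\begin{align}\label{eq:zero}
\avg_{A\in\mathcal M_2}\psi(A_{12})=0.
\end{align}

\begin{definition}\label{def:Phi} For $f:X\to\mathbb C$ and $B,C$ as above, define
\begin{align*}
\Phi_f(B,C)=\avg_{A\in\mathcal M_2}\psi(A_{12})\,f\bigl(z(A,B,C)\bigr).
\end{align*}
\end{definition}

\section{The nucleus and the last subconstituent}

To motivate this section, we recall some results from \cite{nuc}. Let $\Gamma$ denote a nonbipartite dual polar graph, and let $x$ denote a vertex. The functions of degree one that vanish on $\Gamma_D(x)$ form the space called $\mathcal N_{D-1}(x)$ in \cite[Definition~7.2]{nuc}. By \cite[Theorem~7.5]{nuc} this space is contained in the nucleus $\mathcal N(x)$. By \cite[Theorem~11.5, Lemma~13.8]{nuc}, a function belongs to $\mathcal N(x)$ if and only if it is constant on each class $\lbrace y\mid x\cap y=\eta\rbrace$.
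\medskip

\noindent Now take a weighted sum of the values of $f$ on one class, with weights that add up to zero. This sum vanishes for $f\in\mathcal N(x)$. So for $f$ of degree one, it can be rewritten in terms of the values of $f$ on $\Gamma_D(x)$. We now do this explicitly, for $x=x_\infty$ and the weights $\psi(A_{12})$. We verify the resulting formula directly, so that it covers the orthogonal case too.
\medskip

\noindent Let $k$ denote an even integer with $2\leq k\leq n$. Split a vector $u\in GF(q)^D$ into blocks $u_0,u_1,u_2$ of sizes $2,k,n-k$. For $A\in\mathcal M_2$ define
\begin{align*}
y(A)=\lbrace (u,v)\mid u_1=0,\;\; v_0=Au_0,\;\; v_2=0\rbrace.
\end{align*}
This subspace is isotropic and has dimension $D$. It meets $z(A,0,0)$ in dimension $D-k$. Since $k$ is even, $y(A)\in X$. The subspace $\eta=x_\infty\cap y(A)$ has dimension $k$ and does not depend on $A$. So the $y(A)$ all lie in one class.

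\begin{proposition}\label{prop:transfer} Let $f$ have degree one. Then
\begin{align}\label{eq:transfer}
\avg_{A\in\mathcal M_2}\psi(A_{12})\,f\bigl(y(A)\bigr)=q^k\avg_Z\Phi_f\bigl((Z\;\,0),0\bigr),
\end{align}
where $Z$ ranges over the $2\times k$ matrices, and $(Z\;\,0)$ is $Z$ followed by $n-k$ zero columns.
\end{proposition}
\begin{proof} By linearity we may take $f=\chi_p$. Let $(u,v)$ span $p$. We have $p\subseteq z(A,(Z\;\,0),0)$ if and only if
\begin{align}\label{eq:inc}
v_0=Au_0+Zu_1,\qquad\quad v_1=\sigma Z^\dagger u_0,\qquad\quad v_2=0.
\end{align}
Let $h(A)$ denote the proportion of matrices $Z$ that satisfy \eqref{eq:inc}. The right-hand side of \eqref{eq:transfer} is $q^k\avg_A\psi(A_{12})h(A)$. If $v_2\neq0$ then both sides are zero, so assume $v_2=0$. There are three cases.

\noindent {\it Case $u_0=0$.} Neither $h(A)$ nor $f(y(A))$ depends on $A$. Both sides of \eqref{eq:transfer} are zero by \eqref{eq:zero}.

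\noindent {\it Case $u_0\neq0$, $u_1=0$.} The vector $Z^\dagger u_0$ is uniformly distributed in $GF(q)^k$. So $h(A)=q^{-k}$ if $v_0=Au_0$, and $h(A)=0$ otherwise. Thus $q^kh(A)=f(y(A))$, which gives \eqref{eq:transfer}.

\noindent {\it Case $u_0\neq0$, $u_1\neq0$.} Here $f(y(A))=0$ for all $A$, and we must show that $\avg_A\psi(A_{12})h(A)=0$. We claim that there exists $A'\in\mathcal M_2$ such that
\begin{align*}
u_0^\dagger A'u_0=0,\qquad\qquad \psi(A'_{12})\neq1.
\end{align*}
Pick $t\in GF(q)$ with $\psi(t)\neq1$ and put $A'_{12}=t$. In the orthogonal case the first condition is automatic. In the other cases write $u_0=(a,b)^{\rm t}$. The first condition reads
\begin{align*}
a\bar aA'_{11}+b\bar bA'_{22}+\bar abt+a\bar b\bar t=0.
\end{align*}
Since $a\bar a$, $b\bar b$ are not both zero, this has a solution with $A'_{11},A'_{22}$ fixed by the bar map. The claim follows.

Pick a row vector $\lambda$ with $\lambda u_1=1$, and define $Z'=A'u_0\lambda$. Then $Z'u_1=A'u_0$ and $(Z')^\dagger u_0=\lambda^\dagger(u_0^\dagger A'u_0)^\dagger=0$. So the pair $A,Z$ satisfies \eqref{eq:inc} if and only if the pair $A+A',Z-Z'$ does. Hence $h(A+A')=h(A)$ for all $A$. Replacing $A$ by $A+A'$, we see that $\avg_A\psi(A_{12})h(A)$ is equal to $\psi(A'_{12})$ times itself. Therefore it is zero.
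\end{proof}

\noindent For a bounded function, the factor $q^k$ in \eqref{eq:transfer} has the following consequence.

\begin{corollary}\label{cor:cancel} Let $f$ have degree one, with $|f(y)|\leq1$ for all $y\in X$. Let $W$ denote a $k\times n$ matrix of rank $k$, where $k\geq2$ is even. Then for all $B,C$,
\begin{align*}
\Bigl\vert\avg_Z\Phi_f(B+ZW,C)\Bigr\vert\leq q^{-k},
\end{align*}
where $Z$ ranges over the $2\times k$ matrices.
\end{corollary}
\begin{proof} Pick an invertible $n\times n$ matrix $P_1$ whose first $k$ rows form $W$. Define $P={\rm diag}(I_2,P_1)$ and $M_0=M(0,B,C)$. The map
\begin{align*}
g:(u,v)\mapsto\bigl(P^{-1}u,\;P^\dagger v+M_0P^{-1}u\bigr)
\end{align*}
is an isometry that sends $z(M)$ to $z(P^\dagger MP+M_0)$. So $g\in G$, and $g$ sends $z(A,(Z\;\,0),0)$ to $z(A,B+ZW,C)$. Apply Proposition \ref{prop:transfer} to $f\circ g$, and note that the left-hand side of \eqref{eq:transfer} has absolute value at most 1.
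\end{proof}

\section{The density of a Cameron--Liebler set}

We continue with the split geometry $X$. In this section we show that for large $D$, the density of a Cameron--Liebler set is close to 0 or 1. The first step is to find coordinates in which $\Phi_f$ is often nonzero.

\begin{lemma}\label{lem:variance} Assume $D\geq3$. Let $f$ denote the characteristic function of a Cameron--Liebler set with density $\mu$. Then there exist $g\in G$ and $C\in\mathcal M_n$ such that
\begin{align*}
\avg_B\bigl\vert\Phi_{f\circ g}(B,C)\bigr\vert^2\geq q^{-4}\mu(1-\mu).
\end{align*}
\end{lemma}
\begin{proof} Let $x,y\in X$ with $\dim x\cap y=D-i$. By transitivity, Lemma \ref{lem:sphere}, and $f^2=f$,
\begin{align*}
\avg_{g\in G}f(gx)f(gy)=\mu^2+\beta_i\,\mu(1-\mu).
\end{align*}
Fix $B,C$ and expand $|\Phi_{f\circ g}(B,C)|^2$ as an average over two elements of $\mathcal M_2$. Using \eqref{eq:rank} and \eqref{eq:zero} we obtain
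\begin{align*}
\avg_{g\in G}\bigl\vert\Phi_{f\circ g}(B,C)\bigr\vert^2=\mu(1-\mu)\avg_{A\in\mathcal M_2}\psi(A_{12})\,\beta_{{\rm rank}\,A}.
\end{align*}
Up to an additive constant, $\beta_i$ is equal to $\gamma q^{2-i}$, where
\begin{align*}
\gamma=\frac{\nu_D}{\nu_D-1}\,\frac{q^{D-2}}{q^D-1}>q^{-2}.
\end{align*}
Also $q^{2-{\rm rank}\,A}$ is the number of $w\in GF(q)^2$ such that $Aw=0$. For each $w$ let $\mathcal M(w)$ denote the subgroup $\lbrace A\in\mathcal M_2\mid Aw=0\rbrace$. By \eqref{eq:zero},
\begin{align*}
\avg_{A\in\mathcal M_2}\psi(A_{12})\,\beta_{{\rm rank}\,A}=\gamma\sum_{w}\frac{1}{|\mathcal M_2|}\sum_{A\in\mathcal M(w)}\psi(A_{12}).
\end{align*}
Each inner sum is the sum of a character over a group, and is therefore nonnegative. For $w=(1,0)^{\rm t}$ we have $A_{12}=0$ on $\mathcal M(w)$, and $\mathcal M(w)$ has index at most $q^2$ in $\mathcal M_2$. So the displayed quantity is at least $\gamma q^{-2}>q^{-4}$. The result follows by averaging over $B$.
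\end{proof}

\begin{proposition}\label{prop:density} For each $q$ and each $\varepsilon>0$ there exists an integer $d$ with the following property. In a split geometry over $GF(q)$ of rank at least $d$, the density $\mu$ of every Cameron--Liebler set satisfies $\mu(1-\mu)<\varepsilon$.
\end{proposition}
\begin{proof} We may treat the three cases of Definition \ref{def:split} separately. Let $\Omega$ denote the set of nonzero numbers of the form $\avg_{A\in\mathcal M_2}\psi(A_{12})h(A)$, where $h:\mathcal M_2\to\lbrace0,1\rbrace$. The set $\Omega$ is finite and nonempty, and does not depend on $D$. Pick an even integer $k\geq2$ such that $|\omega|>q^{-k}$ for all $\omega\in\Omega$. Apply Theorem \ref{thm:DHJ} with this $k$ and
\begin{align*}
\Sigma=GF(q)^2,\qquad\qquad \delta=q^{-4}\varepsilon/|\Omega|,
\end{align*}
to get $n_0\geq1$. Put $d=n_0+2$.

Assume $D\geq d$, and suppose that $f$ is the characteristic function of a Cameron--Liebler set with $\mu(1-\mu)\geq\varepsilon$. By Lemma \ref{lem:variance}, after replacing $f$ by some $f\circ g$, there exists $C$ such that $\avg_B|\Phi_f(B,C)|^2\geq q^{-4}\varepsilon$. Each $\Phi_f(B,C)$ lies in $\Omega\cup\lbrace0\rbrace$ and has absolute value at most 1. So there exists $\omega\in\Omega$ such that $\Phi_f(B,C)=\omega$ for a proportion at least $\delta$ of the matrices $B$.

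View $B$ as a word in $\Sigma^n$ whose letters are the columns of $B$. By Theorem \ref{thm:DHJ}, the equation $\Phi_f(B,C)=\omega$ holds on a $k$-dimensional combinatorial subspace. Let $W$ denote the $k\times n$ matrix whose rows are the characteristic vectors of its sets $I_1,\ldots,I_k$. Then $W$ has rank $k$, and the combinatorial subspace consists of the matrices $B'+ZW$, where $B'$ is fixed and $Z$ is any $2\times k$ matrix. Corollary \ref{cor:cancel} gives $|\omega|\leq q^{-k}$, contrary to the choice of $k$.
\end{proof}

\section{Small parameters, I}

We continue with the split geometry $X$. Throughout this section, $f$ denotes a function of degree one with parameter $K$. We attach a number to the isotropic subspaces, and obtain some relations among these numbers. Let $c=2$ in the orthogonal case, and $c=1$ otherwise.

\begin{definition}\label{def:local} Let $S$ denote an isotropic subspace, and write $r=D-\dim S$. We call $S$ \emph{admissible} whenever $S\in X$ or $r\geq c$. In this case define
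\begin{align*}
K(S)=\nu_r\avg_{y\in S^\vee}f(y).
\end{align*}
\end{definition}

\noindent We have $K(0)=K$, and $K(x)=\nu_0f(x)$ for $x\in X$. Note that $1<\nu_0\leq2$. If $r=c$ then $|S^\vee|=\nu_c$, so
\begin{align}\label{eq:count}
K(S)=\sum_{y\in S^\vee}f(y)\qquad\qquad(\dim S=D-c).
\end{align}
For $f=\chi_p$ and admissible $S$,
\begin{align}\label{eq:values}
K(S)=\begin{cases}\nu_r,&\mbox{if $p\subseteq S$};\\ 1,&\mbox{if $p\subseteq S^\perp$ and $p\not\subseteq S$};\\ 0,&\mbox{if $p\not\subseteq S^\perp$}.\end{cases}
\end{align}
Assume for the moment that $r\geq2$. The map $y\mapsto y/S$ identifies $S^\vee$ with a split geometry of rank $r$ in $S^\perp/S$, belonging to the same case as $X$. In the three cases of \eqref{eq:values}, the restriction of $\chi_p$ to $S^\vee$ is the constant 1, the characteristic function of a pencil, and the constant 0. So the restriction of any $f$ of degree one has degree one. Its parameter is $K(S)$, and the number that it attaches to $T/S$ is $K(T)$.

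\begin{lemma}\label{lem:sum} Let $S$ denote an admissible subspace of dimension $j$. For $1\leq i<j$ with $i\leq D-c$,
\begin{align}\label{eq:sum}
\sum_{T\subseteq S,\;\dim T=i}K(T)=\binom{j-1}{i}_qK+q^{j-i}\binom{j-1}{i-1}_qK(S).
\end{align}
In particular, for $i=1$,
\begin{align}\label{eq:points}
\sum_{p\subseteq S}K(p)=[j-1]K+q^{j-1}K(S).
\end{align}
\end{lemma}
\begin{proof} By linearity we may take $f=\chi_p$, so $K=1$. We use \eqref{eq:values}. If $p\not\subseteq S^\perp$ then $p^\perp\cap S$ is a hyperplane of $S$, and both sides of \eqref{eq:sum} are $\binom{j-1}{i}_q$. If $p\subseteq S^\perp$ and $p\not\subseteq S$, then both sides are $\binom ji_q$ by \eqref{eq:pascal}. If $p\subseteq S$, then both sides are
\begin{align*}
\binom ji_q+q^{D-i+e-1}\binom{j-1}{i-1}_q,
\end{align*}
again by \eqref{eq:pascal}.
\end{proof}

\noindent For the rest of this section, $f$ is the characteristic function of a Cameron--Liebler set $Y$. So $K(S)\geq0$, and $K(S)>0$ if $S^\vee$ meets $Y$.

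\begin{lemma}\label{lem:integer} The parameter $K$ is an integer in the symplectic and Hermitean cases. It is also an integer in the orthogonal case, provided that $D\in\lbrace4,6\rbrace$.
\end{lemma}
\begin{proof} We may assume that there exists $x\in X\setminus Y$, since otherwise $K=\nu_D$. Apply \eqref{eq:sum} with $S=x$ and $i=D-c$. By \eqref{eq:count}, the number $\binom{D-1}{D-c}_qK$ is an integer. For $c=1$ we are done. For $c=2$ we have shown that $[D-1]K$ is an integer. Also
\begin{align*}
|Y|=K\prod_{i=1}^{D-2}(q^i+1).
\end{align*}
For $1\leq i\leq D-2$ the integer $q^i+1$ divides $[2i]$. Since $D-1$ is an odd prime, $\gcd([D-1],[2i])=[\gcd(D-1,2i)]=1$. The result follows.
\end{proof}

\begin{lemma}\label{lem:mono} Assume $D\geq4$ and $Y\neq\emptyset$. Let $p$ denote an isotropic point such that $p^\vee\not\subseteq Y$. Then $K(p)<(q+1)K$. In the symplectic and Hermitean cases, $K(p)\leq K$.
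\end{lemma}
\begin{proof} Pick $x\in p^\vee\setminus Y$, and consider the subspaces $T\subseteq x$ of dimension $D-c$. By \eqref{eq:sum}, the sum of $K(T)$ over all of them is $\binom{D-1}{c-1}_qK$. By \eqref{eq:sum} applied in $p^\vee$, the sum over those that contain $p$ is $\binom{D-2}{c-1}_qK(p)$. The second sum is at most the first. For $c=1$ this gives $K(p)\leq K$. For $c=2$ it gives $K(p)\leq K[D-1]/[D-2]<(q+1)K$.
\end{proof}

\section{Small parameters, II}

Throughout this section, $Y$ denotes a Cameron--Liebler set with parameter $K$ in the split geometry $X$. We show that if $K$ is small, then $Y$ contains a pencil through each of its elements. We begin with an observation about rank 2. The fact about transversals at the end of its proof is well known; see for example \cite{PSV}.

\begin{lemma}\label{lem:grid} In the symplectic case with $D=2$, assume that $K=2$ and $x\in Y$. Then $K(p)\neq2$ for some point $p\subseteq x$.
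\end{lemma}
\begin{proof} Suppose not. The set $Y$ consists of $2(q+1)$ lines. By \eqref{eq:count}, each point of $x$ is on exactly one more line of $Y$. Call these lines $y_0,\ldots,y_q$. They are mutually disjoint, since otherwise two of them would span with $x$ an isotropic subspace of dimension 3. For $y\in Y$ we have $\sum_{p\subseteq y}K(p)=2+2q$ by \eqref{eq:points}, so $y$ meets exactly $q+1$ other lines of $Y$. Hence each $y_i$ meets all the $q+1$ lines in $Y\setminus\lbrace y_0,\ldots,y_q\rbrace$. In particular, at least $q+1$ isotropic lines meet each of $y_0,y_1,y_2$.

Choose coordinates such that $y_0=z(0)$ and $y_1=x_\infty$. Then $y_2=z(M)$ with $M$ symmetric and invertible. A line that meets all three is spanned by $(u,0)$ and $(0,Mu)$ for some $u\neq0$. It is isotropic if and only if $u^{\rm t}Mu=0$. Since $q$ is odd, this equation has at most two solutions up to scalar multiples. This is a contradiction.
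\end{proof}

\begin{lemma}\label{lem:base} Assume that $D=6$ and $K<\nu_0+1/2$. Then for each $x\in Y$ there exists a point $p\subseteq x$ such that $p^\vee\subseteq Y$.
\end{lemma}
\begin{proof} Suppose that there is no such point for $x$. Then Lemma \ref{lem:mono} applies to every point of $x$. By Lemma \ref{lem:integer}, $K$ is a positive integer.

First consider the symplectic and Hermitean cases. By \eqref{eq:points} and Lemma \ref{lem:mono},
\begin{align}\label{eq:six}
[5]K+q^5\nu_0=\sum_{p\subseteq x}K(p)\leq[6]K,
\end{align}
so $K\geq\nu_0$. In the Hermitean case $q\geq4$ and $1<\nu_0\leq3/2$. So $1<K<2$, a contradiction. In the symplectic case $\nu_0=2$, so $K=2$ and equality holds in \eqref{eq:six}. Thus $K(p)=2$ for all points $p\subseteq x$. By \eqref{eq:points}, $K(S)=2$ for all subspaces $S\subseteq x$. This contradicts Lemma \ref{lem:grid}, applied in $S^\vee$ for a subspace $S\subseteq x$ of dimension 4.

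Next consider the orthogonal case. Here $\nu_0=1+1/q$, so $K=1$. By Lemma \ref{lem:integer} and \eqref{eq:count}, $K(T)$ is a positive integer for each $T\subseteq x$ of dimension 2 or 4. By \eqref{eq:sum} and \eqref{eq:pascal}, the sum of $K(L)$ over the lines $L\subseteq x$ is
\begin{align*}
\binom52_q+q^4[5]\nu_0>\binom62_q.
\end{align*}
So there exists a line $L\subseteq x$ with $K(L)\geq2$. Let $S$ have dimension 4 with $L\subseteq S\subseteq x$. The number of lines in $S$ is $\binom42_q=[3](q^2+1)$. By \eqref{eq:sum},
\begin{align*}
[3]\bigl(1+q^2K(S)\bigr)=\sum_{T\subseteq S,\;\dim T=2}K(T)>[3](q^2+1).
\end{align*}
Therefore $K(S)\geq2$. There are $[3](q^2+1)$ such subspaces $S$. Summing over them by means of \eqref{eq:sum} in $L^\vee$, we get
\begin{align*}
[3]\bigl(K(L)+q^2+q\bigr)=\sum_SK(S)\geq2[3](q^2+1).
\end{align*}
So $K(L)\geq q^2-q+2$. By \eqref{eq:points},
\begin{align*}
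\sum_{p\subseteq L}K(p)=1+qK(L)\geq q^3-q^2+2q+1\geq(q+1)^2.
\end{align*}
But each of the $q+1$ summands is less than $q+1$, by Lemma \ref{lem:mono}. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:pencil} Assume that $D\geq6$ and $K<\nu_0+q^{D-6}/2$. Then for each $x\in Y$ there exists a point $p\subseteq x$ such that $p^\vee\subseteq Y$.
\end{proposition}
\begin{proof} We use induction on $D$. The case $D=6$ is Lemma \ref{lem:base}, so assume $D\geq7$. By \eqref{eq:points} and $[D]=[D-1]+q^{D-1}$,
\begin{align*}
\avg_{p\subseteq x}\bigl(K(p)-\nu_0\bigr)=\frac{[D-1]}{[D]}\,(K-\nu_0)<\frac{q^{D-7}}{2}.
\end{align*}
So there exists a point $p_0\subseteq x$ with $K(p_0)<\nu_0+q^{D-7}/2$. Apply the induction hypothesis in $p_0^\vee$. We obtain a line $L$ with $p_0\subseteq L\subseteq x$ and $L^\vee\subseteq Y$. Note that $K(L)=\nu_{D-2}$.

We claim that $p^\vee\subseteq Y$ for some point $p\subseteq L$. Suppose not. By \eqref{eq:points} and Lemma \ref{lem:mono},
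\begin{align*}
K+q\nu_{D-2}=\sum_{p\subseteq L}K(p)<(q+1)^2K.
\end{align*}
Consequently
\begin{align*}
K>\frac{\nu_{D-2}}{q+2}>\frac{q^{D-3}}{2q}=\frac{q^{D-6}}{2}+\frac{q^{D-6}(q^2-1)}{2}\geq\frac{q^{D-6}}{2}+3.
\end{align*}
This contradicts the assumption on $K$, since $\nu_0\leq2$.
\end{proof}

\begin{corollary}\label{cor:splitsmall} Assume that $D\geq6$ and $K\leq1+q^{D-6}/2$. Then $Y$ is a disjoint union of $K$ pencils.
\end{corollary}
\begin{proof} If $Y\neq\emptyset$, then $Y$ contains a pencil by Proposition \ref{prop:pencil} and $\nu_0>1$. Removing this pencil leaves a Cameron--Liebler set with parameter $K-1$. Now repeat.
\end{proof}

\section{The classification}

In this section we drop the assumption that $X$ is split. Our first two lemmas relate the other geometries to the split ones.

\begin{lemma}\label{lem:halves} Let $X$ denote the vertex set of $D_D(q)$ with $D\geq3$, and let $X^+$ denote one half. Let $f$ have degree one on $X$.
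\begin{enumerate}
\item[\rm (i)] The restriction of $f$ to $X^+$ has degree one, and has the same parameter and the same average as $f$.
\item[\rm (ii)] If $f$ vanishes on $X^+$, then $f=0$.
\end{enumerate}
\end{lemma}
\begin{proof} (i) Write $f=\sum_pa_p\chi_p$. On both $X$ and $X^+$, the parameter is $K=\sum_pa_p$ and the average is $K/\nu_D$.

\noindent (ii) Let $z\in X\setminus X^+$. The number of neighbors of $z$ that contain a given isotropic point $p$ is $[D-1]$ if $p\subseteq z$, and 1 otherwise. So the sum of $f$ over the neighbors of $z$ is $K+q[D-2]f(z)$. These neighbors are in $X^+$, and $K=0$ by (i). Therefore $f(z)=0$.
\end{proof}

\noindent Now assume that $X$ is the vertex set of $B_D(q)$, ${}^2D_{D+1}(q)$, or ${}^2A_{2D}(\sqrt q)$. Let $m=1,2,1$ respectively. Let $\widetilde X$ denote the vertex set of $D_{D+1}(q)$, $D_{D+2}(q)$, ${}^2A_{2D+1}(\sqrt q)$ respectively, with ambient space $\widetilde{\mathbf U}$. So $\widetilde X$ has rank $D+m$. After scaling the form if necessary, we may identify $\mathbf U$ with the subspace $R^\perp$ of $\widetilde{\mathbf U}$, where $R$ has dimension $m$ and contains no isotropic point \cite{taylor}. For $z\in\widetilde X$ the subspace $z\cap\mathbf U$ is isotropic and has dimension at least $D$. So we have a map
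\begin{align*}
\pi:\widetilde X\to X,\qquad\qquad z\mapsto z\cap\mathbf U.
\end{align*}

\begin{lemma}\label{lem:lift} With the above notation, the following hold.
\begin{enumerate}
\item[\rm (i)] If $Y\subseteq X$ is Cameron--Liebler, then $\pi^{-1}(Y)$ is Cameron--Liebler with the same parameter and the same density.
\item[\rm (ii)] The image under $\pi$ of a pencil of $\widetilde X$ is a nonempty hyperplane section of $X$.
\end{enumerate}
\end{lemma}
\begin{proof} (i) For an isotropic point $p$ of $\mathbf U$, the function $\chi_p\circ\pi$ is the characteristic function of the pencil of $p$ in $\widetilde X$. So $\pi^{-1}(Y)$ is Cameron--Liebler with the same parameter. The sum of the rank and the constant $e$ is the same for $X$ and $\widetilde X$, so the densities agree.

\noindent (ii) Let $p$ denote an isotropic point of $\widetilde{\mathbf U}$. Since $p\not\subseteq R=\mathbf U^\perp$, the subspace $H=p^\perp\cap\mathbf U$ is a hyperplane of $\mathbf U$. If $z\in\widetilde X$ contains $p$, then $\pi(z)\subseteq H$. Conversely, let $y\in X$ with $y\subseteq H$. Then $y+p$ is isotropic, so it lies in some $z\in\widetilde X$. We have $p\subseteq z$ and $\pi(z)=y$.
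\end{proof}

\begin{theorem}\label{thm:small} Let $X$ denote any geometry over $GF(q)$ of rank $D\geq6$. Let $Y\subseteq X$ denote a Cameron--Liebler set with parameter $K\leq1+q^{D-6}/2$. Then $Y$ is a disjoint union of hyperplane sections.
\end{theorem}
\begin{proof} If $X$ is split, this is Corollary \ref{cor:splitsmall}.

Next assume that $X$ is the vertex set of $D_D(q)$, and let $f$ denote the characteristic function of $Y$. By Lemma \ref{lem:halves}(i) and Corollary \ref{cor:splitsmall}, there exists a set $O$ of isotropic points such that $f=\sum_{p\in O}\chi_p$ on $X^+$. By Lemma \ref{lem:halves}(ii) this equation holds on $X$. So $Y$ is the disjoint union of the pencils $p^\vee$ $(p\in O)$.

In the remaining cases we use the map $\pi$. Assume $Y\neq\emptyset$. By Lemma \ref{lem:lift}(i) and the cases already treated, $\pi^{-1}(Y)$ is a nonempty disjoint union of pencils. By Lemma \ref{lem:lift}(ii), $Y$ contains a nonempty hyperplane section. By Lemma \ref{lem:section}, removing it leaves a Cameron--Liebler set with a smaller parameter. The result follows by induction on $|Y|$.
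\end{proof}

\begin{theorem}\label{thm:main} For each prime power $q$ there exists an integer $d(q)$ with the following property. Let $X$ denote the vertex set of a dual polar graph or half dual polar graph over $GF(q)$, of rank $D\geq d(q)$. Then for $Y\subseteq X$ the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $Y$ is Cameron--Liebler;
\item[\rm (ii)] one of $Y$, $X\setminus Y$ is a disjoint union of hyperplane sections.
\end{enumerate}
\end{theorem}
\begin{proof} ${\rm (ii)}\Rightarrow{\rm (i)}$ By Lemma \ref{lem:section}.

\noindent ${\rm (i)}\Rightarrow{\rm (ii)}$ Let $d$ be given by Proposition \ref{prop:density} for $\varepsilon=q^{-7}/8$, and put $d(q)=\max\lbrace d,6\rbrace$. Replacing $Y$ by its complement if necessary, we may assume that $Y$ has density $\mu\leq1/2$. By Lemmas \ref{lem:halves}(i) and \ref{lem:lift}(i), $\mu$ is also the density of a Cameron--Liebler set in a split geometry of rank at least $D$. So
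\begin{align*}
\mu\leq2\mu(1-\mu)<q^{-7}/4.
\end{align*}
Since $e\leq2$ we have $\nu_D\leq2q^{D+1}$. Therefore $K=\mu\nu_D<q^{D-6}/2$, and Theorem \ref{thm:small} applies.
\end{proof}

\noindent We finish with a consequence for the possible parameters. The rank argument in its proof is that of Blokhuis and Moorhouse \cite{BM}.

\begin{corollary} Assume $D\geq d(q)$. Then the parameter $K$ of a Cameron--Liebler set satisfies
\begin{align*}
\min\lbrace K,\;\nu_D-K\rbrace\leq1+\binom{2D+q+2}{q-1},
\end{align*}
where the right-hand side involves an ordinary binomial coefficient.
\end{corollary}
\begin{proof} We may assume $K\leq\nu_D/2$. By the proofs of Theorems \ref{thm:small}, \ref{thm:main}, there exist $K$ mutually disjoint pencils in a geometry whose ambient space has dimension at most $2D+4$. Let $w_1,\ldots,w_K$ span the corresponding points. Two orthogonal isotropic points lie in a common element of the geometry. So $\langle w_i,w_j\rangle\neq0$ for $i\neq j$, where $\langle\,,\,\rangle$ is the associated bilinear or sesquilinear form. The matrix with entries $\langle w_i,w_j\rangle^{q-1}$ has diagonal entries 0 and all other entries 1, so its rank is at least $K-1$. Each row lists the values at $w_1,\ldots,w_K$ of a homogeneous polynomial of degree $q-1$ in at most $2D+4$ variables. So the rank is at most $\binom{2D+q+2}{q-1}$.
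\end{proof}

\section{Directions for future research}

We close with some questions that our results leave open.

\begin{problem} Decide whether $d(q)$ in Theorem \ref{thm:main} can be taken independent of $q$. In view of Theorem \ref{thm:small}, it would be enough to exclude the densities between $q^{-7}/4$ and $1/2$.
\end{problem}

\begin{problem} For given $q$ and $D$, find the least parameter of a Cameron--Liebler set that is not a disjoint union of hyperplane sections.
\end{problem}

\begin{problem} Classify the Boolean degree 1 functions on the isotropic subspaces of a given dimension less than $D$. These are also considered in \cite[Section~5]{FI}, and we have not treated them.
\end{problem}

\begin{problem} For fixed $t\geq2$ and large $D$, describe the sets whose characteristic function is a linear combination of those of the sets $S^\vee$ with $\dim S=t$. The space $\mathcal N_{D-t}(x)$ from \cite{nuc} may lead to a version of Proposition \ref{prop:transfer} for such functions.
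\end{problem}

\end{document}
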